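\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{definition}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{question}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\iso}{iso}
\newcommand{\ind}{\text{-ind}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{itemsep=\smallskipamount,parsep=0pt,label={\rm \roman*)}}

\title{Sharper Degeneracy Bounds for Induced Tur\'an Problems}
\author{Claude}
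\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheffield recently showed that, if $H$ is bipartite and $r$-degenerate, then an $n$-vertex graph with no $K_{s,s}$ and no induced copy of $H$ has $O(n^{2-1/(20r^4)})$ edges. We improve this to $O(n^{2-1/(100r^{4/3})})$. The proof locates a large subgraph with not many more bicliques than a random graph, and uses entropy to analyze a random greedy embedding there. By a different argument, we obtain the bound $O(n^{2-1/(4r)})$ whenever $H$ can be built in layers, each vertex having at most $r$ neighbors in the preceding layer. For such graphs, this matches the Alon--Krivelevich--Sudakov bound on standard extremal numbers.
\end{abstract}

\section{Introduction}

Write $\ex(n,H)$ for the largest number of edges that a graph on $n$ vertices can have without containing $H$. When $H$ is bipartite, the growth rate of this function is rarely known, but it is roughly determined by one simple parameter. Say that $H$ is \emph{$r$-degenerate} if its vertices can be ordered so that each has at most $r$ earlier neighbors, and call the least such $r$ the \emph{degeneracy} of $H$. For bipartite $H$ of degeneracy $r\ge2$,
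\begin{equation}\label{eq:standard}
\Omega(n^{2-2/r})\le \ex(n,H)\le O(n^{2-1/(4r)}).
\end{equation}
The lower bound comes from a random graph, and the upper bound is a theorem of Alon, Krivelevich and Sudakov~\cite{AKS}.

Does the same hold when we ask for an \emph{induced} copy of $H$? For the question to make sense, we must exclude very dense hosts such as cliques. Following Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}, we study $\ex(n,\{K_{s,s},H\ind\})$, the largest number of edges in an $n$-vertex graph that has neither a subgraph $K_{s,s}$ nor an induced subgraph $H$. Those authors conjectured that this quantity is $O(\ex(n,H))$. Motivated by their conjecture, Sheffield~\cite{She} proved that
\begin{equation}\label{eq:sheffield}
\ex(n,\{K_{s,s},H\ind\})\le O(n^{2-1/(20r^4)})
\end{equation}
for every bipartite $r$-degenerate $H$, and raised the problem of closing the gap with \eqref{eq:standard}.

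\begin{question}[\cite{She}]\label{q:linear}
Is there an absolute constant $c>0$ such that $\ex(n,\{K_{s,s},H\ind\})\le O(n^{2-c/r})$ for all $s$ and all bipartite $r$-degenerate $H$?
\end{question}

\subsection{Main results}

Our main theorem lowers the power of $r$ in \eqref{eq:sheffield} from $4$ to $4/3$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For any $s\in\N$, any $r\ge2$, and any bipartite $r$-degenerate graph $H$,
\[\ex(n,\{K_{s,s},H\ind\})\le O\big(n^{2-1/(100r^{4/3})}\big).\]
\end{restatable}

This improves \eqref{eq:sheffield} for every $r\ge2$. When $r=1$, the graph $H$ is a forest, and the bound $O(n)$ is known~\cite{SSS}. As in~\cite{She}, a bound in terms of degeneracy yields a general comparison between the induced and standard problems.

\begin{corollary}
Let $1\le\beta<2$. If $\ex(n,H)\le O(n^\beta)$, then $\ex(n,\{K_{s,s},H\ind\})\le O\big(n^{2-(2-\beta)^{4/3}/252}\big)$ for every $s\in\N$.
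\end{corollary}
\begin{proof}
The graph $H$ must be bipartite, and we may assume that its degeneracy $r$ is at least $2$. By \eqref{eq:standard} we have $r\le 2/(2-\beta)$. Now apply Theorem~\ref{thm:main}, noting that $100\cdot2^{4/3}<252$.
\end{proof}

The corresponding saving in~\cite{She} is $(2-\beta)^4/320$. We do not settle Question~\ref{q:linear} in general. However, our second theorem answers it for a natural class of patterns.

\begin{definition}
A graph $H$ is \emph{$r$-layered} if $V(H)$ has a partition $L_1\cup\dots\cup L_\ell$ such that every edge joins two consecutive parts, and for $i\ge2$ every vertex of $L_i$ has at most $r$ neighbors in $L_{i-1}$.
\end{definition}

These graphs are bipartite and $r$-degenerate, and they may have arbitrarily large degrees on both sides. Examples include Cartesian products of $r$ trees, and the graphs in which each layer contains a common neighbor for every $r$-subset of the layer before it.

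\begin{restatable}{theorem}{layeredthm}\label{thm:layered}
For any $r,s\in\N$ and any $r$-layered graph $H$,
\[\ex(n,\{K_{s,s},H\ind\})\le O\big(n^{2-1/(4r)}\big).\]
\end{restatable}

The saving in this exponent is optimal to within a factor of $4$. Indeed, $K_{r,t}$ is $r$-layered, and $\ex(n,K_{r,t})\ge\Omega(n^{2-1/r})$ for $t>(r-1)!$~\cite{ARS}.

We now outline the proof of Theorem~\ref{thm:main}. As in~\cite{She}, we embed $H$ randomly in degeneracy order. The danger is that the set of candidates for some vertex $u$ lies largely in the neighborhood of the image of an earlier non-neighbor $v$. In a $K_{s,s}$-free graph, this means that the images of the at most $r$ earlier neighbors of $u$ determine the image of $v$ up to $O(1)$ choices. It therefore suffices to show that every $r+1$ vertices of the embedding have nearly full joint entropy, the total loss being less than the entropy of one vertex.

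In Section~\ref{sec:host} we show that a graph of density $n^{-\alpha}$, with $k\alpha$ small, has a large subgraph in which the number of copies of $K_{k,k}$ exceeds the random count by a factor of only $n^{O(k^4\alpha^3)}$. In Section~\ref{sec:embed} we show that this factor, for $k=8r$, controls the loss of entropy, however many vertices $H$ has. This is why we can take $\alpha$ of order $r^{-4/3}$. Theorem~\ref{thm:layered} is proved in Section~\ref{sec:layered}, and Section~\ref{sec:further} discusses what is missing for Question~\ref{q:linear}.

\subsection{Additional related work}

Subquadratic bounds for all bipartite $H$ were obtained in~\cite{HMST} and by Bourneuf, Buci\'c, Cook and Davies~\cite{BBCD}. If all degrees on one side of $H$ are at most $r$, then the bound $O(n^{2-1/r})$ holds~\cite{HMST}; see Fox, Nenadov and Pham~\cite{FNP} and Axenovich and Zimmermann~\cite{AZ} for refinements. Dong, Gao, Li and Liu~\cite{DGLL} proved sharp bounds for theta graphs and prisms.

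Several of our tools have precedents. Two-sided dependent random choice is the method of~\cite{AKS}, and random greedy embedding is central to Lee's work on Ramsey numbers of degenerate graphs~\cite{Lee}. The principle that a graph without density increments has few bicliques appears in work of Kelley, Lovett and Meka~\cite{KLM}, and was used for subgraph counting by Filmus, Hatami, Hosseini and Kelman~\cite{FHHK}. Claim~\ref{clm:spread} is a version of that principle, which we then sharpen by a convexity argument. Using subgraph counts to pass pseudorandomness to neighborhoods is in the spirit of Conlon, Fox and Zhao~\cite{CFZ}. Finally, a random walk on tuples like the one in Section~\ref{sec:layered} was used by Grzesik, Janzer and Nagy~\cite{GJN} to find blow-ups of trees.

\section{Reducing to a host with few bicliques}\label{sec:host}

We first fix some notation. Logarithms are natural. In asymptotic statements, $n$ tends to infinity, while $H$ and parameters such as $r$ and $s$ stay fixed. Tuples may have repeated entries. For a set or tuple $T$ of vertices of the host graph $G$, let $N(T)$ be its \emph{common} neighborhood, with $N(\emptyset)=V(G)$.

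Every bipartite graph $F$ comes with an ordered bipartition. Let $\hom(F;A,B)$ count the homomorphisms $F\to G$ that send the first part into $A$ and the second into $B$. For nonempty $A$ and $B$, put
\[t_{i,j}(A,B)=\frac{\hom(K_{i,j};A,B)}{|A|^i|B|^j},\qquad d(A,B)=t_{1,1}(A,B).\]
Two applications of Jensen's inequality give $t_{i,j}(A,B)\ge d(A,B)^{ij}$. Our first lemma finds a large pair of sets for which this inequality is not far from tight.

\begin{lemma}\label{lem:few}
Fix integers $k\ge1$ and $J\ge2$, and a real $\alpha>0$. Every $n$-vertex graph with at least $n^{2-\alpha}$ edges has disjoint nonempty vertex sets $A,B$ such that, with $p=d(A,B)$,
\[|A|,|B|\ge n^{1-3Jk\alpha-o(1)},\qquad p\ge n^{-\alpha-o(1)},\qquad t_{k,k}(A,B)\le p^{k^2}\,n^{\frac{\alpha k^2}{2J(J-1)}+o(1)}.\]
\end{lemma}

\begin{proof}
Put $R=2Jk$, and take a vertex partition $V_1\cup V_2$ with at least half of the edges between the parts. Among nonempty $A_0\subseteq V_1$ and $B_0\subseteq V_2$, choose a pair maximizing $d(A_0,B_0)(|A_0||B_0|)^{1/R}$. The pair $(V_1,V_2)$ shows that the maximum is at least
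\[\tfrac12n^{2-\alpha}(n^2/4)^{1/R-1}\ge n^{-\alpha+2/R}.\]
So, writing $p_0=d(A_0,B_0)$, we have
\begin{equation}\label{eq:start}
p_0\ge n^{-\alpha},\qquad |A_0|,|B_0|\ge n^{1-2Jk\alpha}.
\end{equation}
For $j\ge0$, let $Z_j=t_{k,j}(A_0,B_0)$.

\begin{claim}\label{clm:spread}
$Z_{Jk}\le 2^kp_0^{Jk^2-k^2/4}$.
\end{claim}
\begin{proof}
Fix a nonempty $Y\subseteq B_0$, and put $y=|Y|/|B_0|$. For $x\in A_0$, define
\[f(x)=\frac{|N(x)\cap Y|}{|B_0|}\cdot\frac1{p_0\,y^{1-1/R}}.\]
If the set $X=\{x:f(x)\ge\lambda\}$ is nonempty, then $d(X,Y)\ge\lambda p_0y^{-1/R}$. The maximality of $(A_0,B_0)$ then forces $|X|\le\lambda^{-R}|A_0|$. Thus, for uniform $x\in A_0$,
\[\E f(x)^{R/2}\le1+\int_1^\infty\frac R2\lambda^{R/2-1}\lambda^{-R}\,d\lambda=2,\]
and hence $\E f(x)^b\le2$ for every real $0<b\le R/2$.

Now let $x_1,\dots,x_k$ be independent uniform elements of $A_0$, and set $y_i=|N(x_1,\dots,x_i)\cap B_0|/|B_0|$, so that $y_0=1$. We have shown that
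\[\E\big[y_i^b\mid x_1,\dots,x_{i-1}\big]\le2p_0^b\,y_{i-1}^{b(1-1/R)}\qquad(0<b\le R/2),\]
the case $y_{i-1}=0$ being trivial. Applying this for $i=k,\dots,1$ gives
\[Z_{Jk}=\E y_k^{Jk}\le2^kp_0^{Jk\sum_{i=0}^{k-1}(1-1/R)^i}.\]
The sum in the exponent is at least $k-k^2/(2R)$, and the claim follows.
\end{proof}

The numbers $Z_j$ are the moments of the nonnegative random variable $y_k$. By Cauchy--Schwarz, the ratios $Z_{j+1}/Z_j$ are therefore nondecreasing. In particular, all of them are at least $Z_1\ge p_0^k$. Claim~\ref{clm:spread} leaves these ratios little room to grow, so they are nearly constant on some interval.

\begin{claim}\label{clm:flat}
There is an integer $j$ with $k\le j\le(J-1)k$ such that, with $\rho=Z_{j+1}/Z_j$,
\[\frac{Z_{j+k}}{Z_j}\le e^\delta\rho^k\qquad\text{for some}\qquad\delta\le\frac{\alpha k^2}{2J(J-1)}\log n+O(1).\]
\end{claim}
\begin{proof}
Let $\sigma_i=\log(Z_{(i+1)k}/Z_{ik})$ for $0\le i<J$. Let $\delta$ be the minimum of $\sigma_i-\sigma_{i-1}$ over $1\le i<J$. Since $\sigma_0\ge k^2\log p_0$,
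\[\log Z_{Jk}=\sum_{i=0}^{J-1}\sigma_i\ge Jk^2\log p_0+\binom J2\delta.\]
Claim~\ref{clm:spread} and \eqref{eq:start} now give the bound on $\delta$. If $i$ attains the minimum and $j=ik$, then $Z_{j+k}/Z_j=e^\delta Z_j/Z_{j-k}\le e^\delta\rho^k$.
\end{proof}

For $T\in B_0^j$, let $A_T=N(T)\cap A_0$ and $\xi_T=|A_T|/|A_0|$. Choose $T$ at random, with probability $\xi_T^k/(|B_0|^jZ_j)$, and set $W_i=t_{k,i}(A_T,B_0)$. Double counting gives $\E W_i=Z_{j+i}/Z_j$. Thus
\[\E W_1=\rho,\qquad\E W_k\le e^\delta\rho^k.\]
Call $T$ \emph{good} if $\xi_T^k\ge Z_{j+1}/4$ and $W_1\ge\rho/4$. The first condition fails with probability at most $\rho/4$, and $W_1\le1$ always. It follows that $\E[W_1\mathbf 1_{\rm good}]\ge\rho/2$, and so $\E[W_1^k\mathbf 1_{\rm good}]\ge(\rho/2)^k$. Hence we can fix a good $T$ for which
\[W_k\le2^ke^\delta W_1^k.\]
Set $A=A_T$. Since $Z_{j+1}\ge p_0^{k(j+1)}$ and $j+1\le Jk$, we have $\xi_T\ge p_0^{Jk}/4$. By \eqref{eq:start}, the set $A$ is as large as required.

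To choose $B$, note that $W_1$ is the average of $d(A,\{v\})^k$ over $v\in B_0$. Divide the vertices $v$ with $d(A,\{v\})>0$ into at most $\Lambda=1+\log_2n$ classes, within each of which this density varies by a factor of at most $2$. Some class $B$ contributes at least $W_1/\Lambda$ to the average. With $p=d(A,B)$ and $\zeta=|B|/|B_0|$, this gives
\[\zeta(2p)^k\ge W_1/\Lambda\ge p_0^k/(4\Lambda).\]
As $\zeta,p\le1$, we get $p\ge n^{-\alpha-o(1)}$ and $\zeta\ge n^{-k\alpha-o(1)}$, so $B$ is also large enough. Finally,
\[t_{k,k}(A,B)\le\zeta^{-k}W_k\le2^ke^\delta(W_1/\zeta)^k\le(2\Lambda)^ke^\delta(2p)^{k^2}.\qedhere\]
\end{proof}

The count of $K_{k,k}$ controls the counts of all its subgraphs. This is a standard consequence of H\"older's inequality (see~\cite{Hat}), and we recall the proof.

\begin{lemma}\label{lem:holder}
Suppose that $p=d(A,B)>0$ and $t_{k,k}(A,B)=Mp^{k^2}$. Then every bipartite $F$ with parts of sizes $v_1,v_2\le k$ satisfies $\hom(F;A,B)\le M|A|^{v_1}|B|^{v_2}p^{e(F)}$.
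\end{lemma}
\begin{proof}
After adding isolated vertices, we may assume that both parts are copies of $[k]$. Define $f_{ij}\colon A\times B\to\mathbb R$ to be $1/p$ times the adjacency indicator if $ij\in E(F)$, and to be identically $1$ otherwise. Let $x_1,\dots,x_k\in A$ and $y_1,\dots,y_k\in B$ be independent and uniform. Applying H\"older's inequality first with the $x_i$ as the outer variables, and then with the $y_j$, we obtain
\[\E\prod_{i,j}f_{ij}(x_i,y_j)\le\prod_j\Big(\E\prod_{i,j'}f_{ij}(x_i,y_{j'})\Big)^{1/k}\le\prod_{i,j}\Big(\E\prod_{i',j'}f_{ij}(x_{i'},y_{j'})\Big)^{1/k^2}=M^{e(F)/k^2}.\]
This is at most $M$, because $M\ge1$.
\end{proof}

We also need lower bounds on common neighborhoods. One further round of dependent random choice supplies them, while preserving the upper bounds.

\begin{proposition}\label{prop:host}
Fix $r\ge2$, let $n$ be sufficiently large, and put $Q=n^{1/40}$. Let $G$ have $n$ vertices and at least $n^{2-1/(100r^{4/3})}$ edges. Then there are disjoint $U_1,U_2\subseteq V(G)$, and reals $m_1,m_2\ge Q^{12}$ and $p\in(0,1]$ with $p^r\ge Q^{-1}$, such that the following hold.
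\begin{itemize}
\item[\rm(U)] Every bipartite $F$ with parts of sizes $v_1,v_2\le5r$ satisfies
\[\hom(F;U_1,U_2)\le Q^6\pi(F),\qquad\text{where }\pi(F)=m_1^{v_1}m_2^{v_2}p^{e(F)}.\]
\item[\rm(L)] For $i\in\{1,2\}$ and $0\le j\le r$, the number of $\mathbf x\in U_i^j$ such that
\[|N(\mathbf x)\cap U_{3-i}|<Q^{-1/r}p^jm_{3-i}\]
is $O(Q^{-3}m_i^j)$, with an implicit constant depending only on $r$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:few} with $\alpha=1/(100r^{4/3})$, $k=8r$ and $J=\lceil2r^{1/3}\rceil$ to obtain $A$, $B$ and $p$. Put
\[g=3r,\qquad m_1=p^g|A|,\qquad m_2=p^g|B|,\qquad M=t_{k,k}(A,B)/p^{k^2}.\]
Since $r^{-1/3}\le0.8$, we have $J(J-1)\ge2.4r^{2/3}$, and
\[(3Jk+g)\alpha\le\frac{48r^{4/3}+27r}{100r^{4/3}}\le0.696,\qquad\frac{\alpha k^2}{2J(J-1)}\le\frac{64}{480}<0.14,\qquad r\alpha\le0.008.\]
For large $n$, it follows that $m_1,m_2\ge n^{0.3}=Q^{12}$, that $M\le n^{0.14}=o(Q^6)$, and that $p^r\ge Q^{-1}$.

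Choose $(\mathbf a,\mathbf b)\in A^g\times B^g$ uniformly among the pairs in which every entry of $\mathbf a$ is adjacent to every entry of $\mathbf b$. There are at least $p^{g^2}|A|^g|B|^g$ such pairs. Let $U_1=A\cap N(\mathbf b)$ and $U_2=B\cap N(\mathbf a)$.

Given $F$ as in (U), form $F^+$ by adding $g$ vertices to each part, and joining each new vertex to the whole of the opposite enlarged part. The parts of $F^+$ have size at most $k$. By Lemma~\ref{lem:holder},
\[\E\hom(F;U_1,U_2)\le\frac{\hom(F^+;A,B)}{p^{g^2}|A|^g|B|^g}\le M|A|^{v_1}|B|^{v_2}p^{g(v_1+v_2)+e(F)}=M\pi(F).\]

Next consider (L) with $i=1$; the other case is symmetric. A tuple $\mathbf x\in A^j$ is counted exactly when the set $N(\mathbf a,\mathbf x)\cap B$ has size less than $Q^{-1/r}p^{j+g}|B|$ and contains every entry of $\mathbf b$. So the expected number of tuples counted is at most
\[\frac{|A|^{g+j}\big(Q^{-1/r}p^{j+g}|B|\big)^g}{p^{g^2}|A|^g|B|^g}=Q^{-3}m_1^j.\]

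The number of random variables we have considered depends only on $r$. By Markov's inequality, for some choice of $(\mathbf a,\mathbf b)$ each of them is at most $O_r(1)$ times the bound on its expectation. This gives both (U) and (L).
\end{proof}

\section{Control by degeneracy}\label{sec:embed}

The absence of $K_{s,s}$ enters our proofs only through the following lemma, versions of which are used in~\cite{HMST,She}. Say that a vertex is \emph{$\eps$-heavy} for a set $Y$ if it has at least $\eps|Y|$ neighbors in $Y$.

\begin{lemma}\label{lem:heavy}
Let $0<\eps<1$ and $\kappa=\kappa(s,\eps)=s(2/\eps)^s$. If $G$ is $K_{s,s}$-free and $Y\subseteq V(G)$ has $|Y|\ge\kappa$, then at most $\kappa$ vertices are $\eps$-heavy for $Y$.
\end{lemma}
\begin{proof}
Since $\eps|Y|\ge2s$, the neighborhood of a heavy vertex contains at least an $(\eps/2)^s$ fraction of the $s$-subsets of $Y$. Each such subset has fewer than $s$ common neighbors.
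\end{proof}

\subsection{The embedding process}

For the rest of this section, fix $s$, $r\ge2$, and a bipartite $r$-degenerate graph $H$. Label its vertices by $[h]$ so that each set
\[P(u)=\{v<u:uv\in E(H)\}\]
has size at most $r$. Put $\eps=1/(10h^2)$. Let $G$ be a $K_{s,s}$-free graph satisfying the hypotheses of Proposition~\ref{prop:host}, and take $U_1,U_2,m_1,m_2,p,Q$ and $\pi$ from that proposition.

We will choose images $X_1,X_2,\dots$ for the vertices of $H$ in order. Write $X_S=(X_v)_{v\in S}$. For a vertex $u$ in the $i$th part of $H$ and a time $0\le\tau<u$, define the \emph{candidate set} of $u$ and its \emph{predicted size} by
\[C_\tau(u)=U_i\cap N(X_{P(u)\cap[\tau]}),\qquad c_\tau(u)=m_i\,p^{|P(u)\cap[\tau]|}.\]
We abbreviate $C(u)=C_{u-1}(u)$ and $c(u)=c_{u-1}(u)$. Once $X_1,\dots,X_{u-1}$ have been chosen, call step $u$ \emph{safe} if all of the following hold.
\begin{itemize}
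\item[(a)] $|C(u)|\ge Q^{-1/r}c(u)$.
\item[(b)] For every neighbor $z>u$ of $u$,
\[\hom\big(K_{4r,4r};C(u),C_{u-1}(z)\big)\le Q^{12}\,c(u)^{4r}\,c_{u-1}(z)^{4r}\,p^{16r^2}.\]
\item[(c)] For every $v\in[u-1]\setminus P(u)$, the vertex $X_v$ is not $\eps$-heavy for $C(u)$.
\end{itemize}
Note that (a) implies $|C(u)|\ge Q^{10}$. If step $u$ is safe, we choose $X_u$ uniformly from $C(u)$. If it is not, the process stops.

\subsection{Small sets have almost full entropy}

The next lemma is the core of the argument. What matters is that the power of $Q$ lost does not depend on $h$.

\begin{lemma}\label{lem:entropy}
Let $0\le\ell\le h$. Let $\mathcal E$ be a set of outcomes $(X_1,\dots,X_\ell)$ of the first $\ell$ steps, all of these steps being safe, and suppose that $\Pr[\mathcal E]\ge\eps$. Then, for every $S\subseteq[\ell]$ with $|S|\le2r$, the number of values taken by $X_S$ on $\mathcal E$ is at least
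\[\Omega\big(Q^{-8|S|/(3r)}\,\pi(H[S])\big).\]
\end{lemma}

\begin{proof}
Throughout the proof, expectations, entropies $\Ent$ and mutual informations $I$ refer to the distribution conditioned on $\mathcal E$. In this distribution, an outcome has probability $\Pr[\mathcal E]^{-1}\prod_{u\le\ell}|C(u)|^{-1}$. By the chain rule,
\[\sum_{u\le\ell}\Big(\E\log|C(u)|-\Ent(X_u\mid X_{[u-1]})\Big)=\log\frac1{\Pr[\mathcal E]}\le\log\frac1\eps.\]
Every summand is nonnegative, so for each $u\le\ell$,
\begin{equation}\label{eq:uniform}
\Ent(X_u\mid X_{[u-1]})\ge\E\log|C(u)|-O(1).
\end{equation}

For $0\le\tau\le\ell$ and $S\subseteq[\ell]\setminus[\tau]$, define the \emph{deficit}
\[\Delta_\tau(S)=\log\Big(p^{e(H[S])}\prod_{z\in S}c_\tau(z)\Big)-\Ent(X_S\mid X_{[\tau]}).\]
Thus $\Delta_\tau(\emptyset)=0$ and $\Delta_0(S)=\log\pi(H[S])-\Ent(X_S)$. Let $\gamma$ be the least nonnegative number such that $\Delta_\tau(S)\le\gamma|S|$ for all $\tau$ and all such $S$ with $|S|\le2r$. We will bound $\gamma$ in terms of itself, by following the deficit as one vertex at a time is revealed.

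\begin{claim}\label{clm:inside}
If $u$ is the least element of $S\subseteq[\ell]$, then
\[\Delta_{u-1}(S)-\Delta_u(S\setminus\{u\})\le\frac{\log Q}r+O(1).\]
\end{claim}
\begin{proof}
For $z>u$, we have $c_u(z)=p\,c_{u-1}(z)$ if $z$ is adjacent to $u$, and $c_u(z)=c_{u-1}(z)$ otherwise. By the chain rule, the left side therefore equals $\log c(u)-\Ent(X_u\mid X_{[u-1]})$. Now use \eqref{eq:uniform} and (a).
\end{proof}

\begin{claim}\label{clm:outside}
Let $u\in[\ell]$, let $S\subseteq[\ell]\setminus[u]$ have size at most $2r$, and let $D$ be the set of neighbors of $u$ in $S$. Then
\[\Delta_{u-1}(S)-\Delta_u(S)\le\frac{|D|}r\Big(\frac{\log Q}r+\frac\gamma4\Big)+O(1).\]
\end{claim}
\begin{proof}
The left side equals $|D|\log(1/p)-I(X_u;X_S\mid X_{[u-1]})$. In particular, we may assume that $D\ne\emptyset$. Given $X_{[u-1]}$, define
\[\psi(\mathbf y)=\frac{|C(u)\cap N(\mathbf y)|}{p^{|D|}|C(u)|}\qquad\text{for }\mathbf y\in\prod_{z\in D}C_{u-1}(z).\]
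The tuple $X_D$ lies in this product, and $X_u\in C(u)\cap N(X_D)$. By \eqref{eq:uniform},
\begin{align*}
I(X_u;X_S\mid X_{[u-1]})&\ge\Ent(X_u\mid X_{[u-1]})-\Ent(X_u\mid X_{[u-1]},X_D)\\
&\ge\E\log|C(u)|-\E\log|C(u)\cap N(X_D)|-O(1).
\end{align*}
Consequently,
\begin{equation}\label{eq:psi}
\Delta_{u-1}(S)-\Delta_u(S)\le\E\log\psi(X_D)+O(1).
\end{equation}

We bound the right side using a moment of $\psi$. Put $a=4r$, and fix any value of $X_{[u-1]}$ occurring in $\mathcal E$. Since $|D|\le a$, H\"older's inequality gives
\begin{align*}
\sum_{\mathbf y}\psi(\mathbf y)^a
&=\frac{p^{-a|D|}}{|C(u)|^a}\sum_{\mathbf w\in C(u)^a}\ \prod_{z\in D}|C_{u-1}(z)\cap N(\mathbf w)|\\
&\le p^{-a|D|}\prod_{z\in D}\left(\frac{\hom(K_{a,a};C(u),C_{u-1}(z))}{|C(u)|^a}\right)^{1/a}\\
&\le\prod_{z\in D}\Big(Q^{12/a}\,\frac{c(u)}{|C(u)|}\,c_{u-1}(z)\Big)
\ \le\ Q^{4|D|/r}\prod_{z\in D}c_{u-1}(z),
\end{align*}
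where the last line uses (b) and then (a).

For any finitely supported random variable $Y$, and any function $f\ge0$ that is positive on its support, Jensen's inequality gives $\E\log f(Y)+\Ent(Y)\le\log\sum_yf(y)$. Apply this with $f=\psi^a$ and $Y=X_D$, conditionally on $X_{[u-1]}$, and then average. The set $D$ is independent because $H$ is bipartite, so we obtain
\[a\,\E\log\psi(X_D)\le\frac{4|D|}r\log Q+\Delta_{u-1}(D)\le|D|\Big(\frac4r\log Q+\gamma\Big).\]
Dividing by $a=4r$ and substituting in \eqref{eq:psi} proves the claim.
\end{proof}

Now take any $\tau$ and any nonempty $S\subseteq[\ell]\setminus[\tau]$ with $|S|\le2r$, and write
\[\Delta_\tau(S)=\sum_{u=\tau+1}^\ell\Big(\Delta_{u-1}(S\setminus[u-1])-\Delta_u(S\setminus[u])\Big).\]
Use Claim~\ref{clm:inside} for the terms with $u\in S$, and Claim~\ref{clm:outside} for the rest. Each vertex of $S$ has at most $r$ earlier neighbors, so the sizes of the sets $D$ that arise sum to at most $r|S|$. Hence
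\[\Delta_\tau(S)\le|S|\Big(\frac2r\log Q+\frac\gamma4\Big)+O(1).\]
By the definition of $\gamma$, this gives $\gamma\le\frac2r\log Q+\frac\gamma4+O(1)$, that is, $\gamma\le\frac8{3r}\log Q+O(1)$. Finally, the number of values of $X_S$ is at least $e^{\Ent(X_S)}\ge e^{-\gamma|S|}\pi(H[S])$.
\end{proof}

\subsection{Finding an induced copy}

\mainthm*

\begin{proof}
It suffices to show that, for large $n$, the process produces an induced copy of $H$ with positive probability.

\begin{claim}\label{clm:stop}
For large $n$, the process stops at an unsafe step with probability at most $1/10$.
\end{claim}
\begin{proof}
If the process stops at step $u$, then (a) fails, or (b) fails for some $z>u$, or (a) holds and (c) fails for some $v<u$. Ranging over $u$, $z$ and $v$, this gives at most $h^2$ events. We show that each has probability less than $\eps$. Suppose that one of them, $\mathcal E$, has probability at least $\eps$. Then Lemma~\ref{lem:entropy} applies to $\mathcal E$ with $\ell=u-1$.

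\medskip\noindent\textbf{Case 1:} (a) fails. Take $S=P(u)$, which has at most $r$ vertices, all in one part of $H$. By (L), the tuple $X_S$ takes $O(Q^{-3}\pi(H[S]))$ values on $\mathcal E$. By Lemma~\ref{lem:entropy}, it takes $\Omega(Q^{-8/3}\pi(H[S]))$ values.

\medskip\noindent\textbf{Case 2:} (b) fails for $z$. Take $S=P(u)\cup P'$, where $P'=P(z)\cap[u-1]$. The sets $P(u)$ and $P'$ lie in opposite parts of $H$, and each has at most $r$ vertices. Form $F$ from $H[S]$ by adding a disjoint copy of $K_{4r,4r}$, joining one of its parts completely to $P(u)$ and the other completely to $P'$. Then $F$ is bipartite, its parts have size at most $5r$, and
\[\pi(F)=\pi(H[S])\,c(u)^{4r}\,c_{u-1}(z)^{4r}\,p^{16r^2}.\]
The left side of (b) counts the extensions of $X_S$ to a homomorphism of $F$ into $(U_1,U_2)$. By (U), the tuple $X_S$ therefore takes at most $Q^{-6}\pi(H[S])$ values on $\mathcal E$. By Lemma~\ref{lem:entropy}, it takes $\Omega(Q^{-16/3}\pi(H[S]))$ values.

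\medskip\noindent\textbf{Case 3:} (a) holds and (c) fails for $v$. Take $S=P(u)\cup\{v\}$. By (U), there are at most $Q^6\pi(H[P(u)])$ possibilities for $X_{P(u)}$. This tuple determines $C(u)$, and $|C(u)|\ge Q^{10}$, so Lemma~\ref{lem:heavy} leaves $O(1)$ possibilities for $X_v$. We also have
\[\pi(H[S])\ge Q^{12}p^r\,\pi(H[P(u)])\ge Q^{11}\pi(H[P(u)]).\]
So $X_S$ takes $O(Q^{-5}\pi(H[S]))$ values on $\mathcal E$. Since $|S|\le r+1\le3r/2$, Lemma~\ref{lem:entropy} shows that it takes $\Omega(Q^{-4}\pi(H[S]))$ values.

\medskip
In every case, the two estimates are incompatible for large $n$.
\end{proof}

Now fix $v<u$, and condition on any history for which step $u$ is reached and is safe. By (a), we have $X_u=X_v$ with probability at most $Q^{-10}$. If $uv\notin E(H)$, then by (c) we have $X_uX_v\in E(G)$ with probability at most $\eps$. Edges of $H$ are mapped to edges of $G$ by construction. Together with Claim~\ref{clm:stop}, this shows that the process fails to give an induced copy of $H$ with probability at most
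\[\frac1{10}+h^2(\eps+Q^{-10})<1.\qedhere\]
\end{proof}

\section{Optimal dependence on degeneracy: layered graphs}\label{sec:layered}

For layered graphs, we will not need most candidates to avoid the unwanted neighborhoods. The next lemma shows that \emph{one} such candidate guarantees many, unless it belongs to a bounded set of exceptions. Crucially, the exceptional set does not depend on which neighborhoods are to be avoided.

\begin{lemma}\label{lem:witness}
Let $q\in\N$, $0<\eps\le1/(2q)$, $\kappa=\kappa(s,\eps)$ and $M\ge\kappa$. For every vertex set $Y$ in a $K_{s,s}$-free graph $G$, there are sets $\cl(Y)\subseteq V(G)$ and $\iso(Y)\subseteq Y$ with
\[|\cl(Y)|\le\kappa^{q+1},\qquad|\iso(Y)|\le2M\kappa^{q+1},\]
such that the following holds for every $Z\subseteq V(G)$ with $|Z|\le q$. If some $w\in Y\setminus\iso(Y)$ has no neighbor in $Z\cap\cl(Y)$, then at least $M$ vertices of $Y$ have no neighbor in $Z$.
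\end{lemma}

\begin{proof}
Build a rooted tree whose nodes carry subsets of $Y$, with $Y$ at the root. Suppose a node at depth less than $q$ carries a set $Y'$ with $|Y'|\ge\kappa$. For each vertex $z$ that is $\eps$-heavy for $Y'$, give this node a child carrying $Y'\setminus N(z)$, and label the edge to that child by $z$. All other nodes are leaves. By Lemma~\ref{lem:heavy}, the tree has at most $\kappa^{q+1}$ nodes. Let $\cl(Y)$ be the set of edge labels, and let $\iso(Y)$ be the union of all the carried sets of size less than $2M$.

Given $Z$ and $w$, walk down from the root along edges with labels in $Z$ for as long as possible. Let $Y'$ be the set at the last node. No label on the walk is adjacent to $w$, so $w\in Y'$. As $w\notin\iso(Y)$, this gives $|Y'|\ge2M$.

The labels on the walk are distinct, since a label that has been used has no neighbors in any later set. If the walk has length $q$, its labels therefore exhaust $Z$, and no vertex of $Y'$ has a neighbor in $Z$. Otherwise, no vertex of $Z$ is $\eps$-heavy for $Y'$, and at least $(1-q\eps)|Y'|\ge M$ vertices of $Y'$ have no neighbor in $Z$.
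\end{proof}

We will draw the vertices $w$ from a blown-up path, chosen before the embedding begins.

\layeredthm*

\begin{proof}
Let $H$ have $h$ vertices and layers $L_1,\dots,L_\ell$. For $u\in L_i$, let $P(u)$ be its set of neighbors in $L_{i-1}$, where $L_0=L_{\ell+1}=\emptyset$. Set
\[q=h+2r(\ell+1),\qquad\eps=\frac1{10q^2},\qquad\kappa=\kappa(s,\eps),\qquad M=\frac{\kappa^{q+1}}\eps.\]
Let $G$ be a $K_{s,s}$-free graph with $n$ vertices and at least $Cn^{2-1/(4r)}$ edges, where $C$ is a sufficiently large constant. For every $Y\subseteq V(G)$, fix sets $\cl(Y)$ and $\iso(Y)$ as in Lemma~\ref{lem:witness}.

Let $\mathcal K$ be the set of ordered pairs $(T,T')$ of $2r$-tuples of vertices in which every entry of $T$ is adjacent to every entry of $T'$. Then
\[|\mathcal K|\ge n^{4r}\big(2Cn^{-1/(4r)}\big)^{4r^2}\ge Cn^{3r}.\]
Call $(T,T')\in\mathcal K$ \emph{bad} if, for some set $P$ of at most $r$ vertices, all entries of $T$ lie in $\iso(N(P)\cap N(T'))$. Call it \emph{good} otherwise. By choosing $T'$, then $P$, then $T$, we see that there are at most
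\[n^{2r}(n+1)^r(2M\kappa^{q+1})^{2r}\]
bad pairs. So, for large $C$, at most a $1/(4\ell)$ fraction of $\mathcal K$ is bad. Note that if $(T,T')$ is good, then $|N(T')|\ge M$: take $P=\emptyset$, and apply Lemma~\ref{lem:witness} with $Z=\emptyset$.

\begin{claim}\label{clm:path}
There are $2r$-tuples $T_1,\dots,T_{\ell+1}$ such that each $(T_i,T_{i+1})$ is a good pair in $\mathcal K$, and there is no edge between $T_i$ and $T_j$ when $j\ge i+2$.
\end{claim}
\begin{proof}
Choose $(T_1,T_2)$ uniformly from $\mathcal K$, and for $i\ge2$ choose $T_{i+1}$ uniformly from $N(T_i)^{2r}$. This is a stationary simple random walk on a graph whose vertices are tuples. Hence it is reversible, and every consecutive pair is uniform in $\mathcal K$. With probability at least $1/2$, all the pairs $(T_i,T_{i+1})$ and $(T_{i+1},T_i)$ are good. In that case, $|N(T_i)|\ge M$ for all $i$.

Fix $j\ge i+2$, a coordinate $v$ of $T_i$, and a coordinate $w$ of $T_j$. Given $T_{i+1},\dots,T_{\ell+1}$, the vertex $v$ is uniform in $N(T_{i+1})$, and $T_{j-1}$ is determined. By Lemma~\ref{lem:heavy}, the probability that $|N(T_{i+1})|,|N(T_{j-1})|\ge M$ and $v$ is $\eps$-heavy for $N(T_{j-1})$ is thus at most $\kappa/M\le\eps$. On the other hand, given $T_1,\dots,T_{j-1}$, the vertex $w$ is uniform in $N(T_{j-1})$. So the probability that $v$ is not $\eps$-heavy for $N(T_{j-1})$ but is adjacent to $w$ is at most $\eps$.

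There are at most $q^2$ pairs of coordinates, so the walk has the required properties with probability at least $1/2-2\eps q^2>0$.
\end{proof}

Fix such tuples. We choose images $X_u$ one layer at a time. For $u\in L_i$, once $L_{i-1}$ has been embedded, put
\[Y_u=N(X_{P(u)})\cap N(T_{i+1}).\]
After embedding $L_1,\dots,L_i$, we require the following.
\begin{enumerate}
\item The chosen vertices form an induced copy of $H[L_1\cup\dots\cup L_i]$.
\item For $j\le i$ and $v\in L_j$, the vertex $X_v$ lies in $N(T_{j+1})$ and has no neighbor in $T_{j+2},\dots,T_{\ell+1}$.
\item For $z\in L_{i+1}$ and $v\in L_i\setminus P(z)$, we have $X_v\notin\cl(Y_z)$.
\end{enumerate}
These conditions are vacuous for $i=0$. Suppose that they hold for $i-1$, and let $u\in L_i$. By ii), every entry of $T_i$ lies in $Y_u$. Since $(T_i,T_{i+1})$ is good, some entry $w$ of $T_i$ lies outside $\iso(Y_u)$.

Let $Z_u$ consist of the images of $(L_1\cup\dots\cup L_{i-1})\setminus P(u)$, together with the entries of $T_{i+2},\dots,T_{\ell+1}$. Then $|Z_u|\le q$. By Claim~\ref{clm:path} and ii), the vertex $w$ is adjacent neither to these entries nor to the images of $L_1\cup\dots\cup L_{i-2}$. By iii), the images of $L_{i-1}\setminus P(u)$ lie outside $\cl(Y_u)$. Lemma~\ref{lem:witness} therefore gives a set $Y_u'\subseteq Y_u$ of at least $M$ vertices, none of which has a neighbor in $Z_u$.

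Choose $X_u\in Y_u'$ uniformly and independently for $u\in L_i$. Then ii) holds, and all adjacencies between $L_i$ and the earlier layers are correct. Only three things can go wrong.
\begin{itemize}
\item A new image may coincide with another image. For a given pair of vertices, this has probability at most $1/M\le\eps$.
\item The images of distinct $u,v\in L_i$ may be adjacent. By Lemma~\ref{lem:heavy}, the vertex $X_v$ is $\eps$-heavy for $Y_u'$ with probability at most $\kappa/M$. So the two images are adjacent with probability at most $\kappa/M+\eps\le2\eps$.
\item Condition iii) may fail for some $z$ and $v$. Since $v\notin P(z)$, the set $Y_z$ is independent of $X_v$. So this has probability at most $\kappa^{q+1}/M=\eps$.
\end{itemize}
The total probability of failure is at most $4\eps h^2<1$, so some choice satisfies i)--iii). When $i=\ell$, we have an induced copy of $H$.
\end{proof}

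\section{Possible further improvements}\label{sec:further}

For general $H$, Theorem~\ref{thm:main} falls short of Question~\ref{q:linear} by a factor of order $r^{1/3}$. All of this loss occurs in Lemma~\ref{lem:few}. Suppose that, for $\alpha$ a small constant multiple of $1/k$, one could always find $A$ and $B$ of size at least $n^{1/2}$, with density $p\ge n^{-\alpha-o(1)}$ and $t_{k,k}(A,B)\le n^{0.14}p^{k^2}$. Then the remainder of our proof would answer Question~\ref{q:linear}. However, a heuristic calculation for random geometric graphs on high-dimensional spheres suggests that an excess of $n^{\Theta(k^4\alpha^3)}$ cannot always be avoided. We have not proved this, but we expect that going below $4/3$ will take more than a better bound on the number of bicliques.

The argument of Section~\ref{sec:layered} meets a different obstacle. It relies on $T_i$ being anticomplete to the images of all layers before $L_{i-1}$. If vertices of $L_i$ may have neighbors in an older layer, then $T_i$ must be joined to that layer too, and it no longer certifies any non-edges to it. It would already be interesting to answer Question~\ref{q:linear} for graphs obtained from an $r$-layered graph on $L_1\cup L_2\cup L_3$ by adding an independent set of vertices, each with at most $r$ neighbors, all of them in $L_1\cup L_3$.

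\end{document}
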